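\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\ba}{\mathbf A}
\newcommand{\bb}{\mathbf B}
\newcommand{\bi}{\mathbf I}
\newcommand{\bj}{\mathbf J}
\newcommand{\br}{\mathbf R}
\newcommand{\bu}{\mathbf U}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title[Global Weyl modules and monomial algebras]{Parabolic subalgebras of affine Lie algebras, global Weyl modules and monomial algebras}
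\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the endomorphism ring $\ba_\lambda$ of the global Weyl module for every parabolic subalgebra of an affine Lie algebra, twisted or untwisted. It is the quotient of a polynomial ring by an explicit monomial ideal. For the maximal parabolic subalgebras attached to Borel--de Siebenthal pairs, Chari, Kus and Odell had found this ring modulo its Jacobson radical. For these subalgebras we also prove that the global Weyl module is a direct sum of cyclic $\ba_\lambda$--modules, and that it is free exactly when $\ba_\lambda$ is a polynomial ring. For the pair $(B_n,D_n)$ we obtain the dimension of every local Weyl module.
\end{abstract}

\maketitle

\section{Introduction}

Two facts govern the theory of Weyl modules for a current algebra. The ring $\ba_\lambda$ of endomorphisms of the global Weyl module $W(\lambda)$ is a polynomial ring \cite{CP01}, and $W(\lambda)$ is free over it \cite{CP01,FL07,Na12}. In particular the fibres of $W(\lambda)$, the local Weyl modules, all have the same dimension. The special maximal parabolic subalgebras of twisted affine Lie algebras behave in the same way \cite{CIK14}.

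Chari, Kus and Odell \cite{CKO} discovered that both facts fail for the remaining maximal parabolic subalgebras of an untwisted affine Lie algebra. Their main theorem identifies $\ba_\lambda/\Jac(\ba_\lambda)$ with a Stanley--Reisner ring. It determines $\ba_\lambda$ itself when a certain coefficient, written $m_j$ below, equals $1$, and this never happens in simply--laced type. For the pair $(B_n,D_n)$ they studied the local Weyl modules for multiples of a fundamental weight, and they gave an example in which $W(\lambda)$ is not free. Maximal parabolic subalgebras in the twisted case are considered in \cite{Lee}, and a different family of modules for parabolic subalgebras, related to Macdonald polynomials, in \cite{FKM}. The survey \cite[\S5.5]{BCKV} lists as open the problem of finding the maximal ideals of $\ba_\lambda$ whose local Weyl module has the largest dimension.

In this paper we give a presentation of $\ba_\lambda$ with no restriction on the weight, the parabolic subalgebra or the affine type (Theorem \ref{main}). The defining ideal is generated by monomials, which need not be squarefree. In the setting of \cite{CKO} it follows that the radical is non--zero whenever $m_j\ge2$ and $\lambda(h_0)>0$, and we can say exactly when $\ba_\lambda$ is Cohen--Macaulay.

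In the same setting we then describe the action of $\ba_\lambda$ on $W(\lambda)$. The module is a direct sum of cyclic modules, indexed by a subset of a canonical basis (Theorem \ref{sum}). It is free if and only if $\ba_\lambda$ is a polynomial ring (Theorem \ref{free}). For $(B_n,D_n)$ we find a closed formula for the dimension of all local Weyl modules (Theorem \ref{BD}). The problem from \cite{BCKV} is solved when $m_j\ge2$ and for $(B_n,D_n)$. For the other pairs with $m_j=1$ our answer is partial.

In the setting of \cite{CKO}, the monomials of Theorem \ref{main} were already shown to vanish in the course of the proof of \cite[Theorem 1]{CKO}. The new point is that there are no other relations. To see this we present $W(\lambda)$ as a module for the nilradical of an Iwahori subalgebra, in the spirit of \cite{FM17}. This smaller algebra acts on truncated versions of the modules used in \cite{CP01}, although the parabolic subalgebra does not. The proof of Theorem \ref{main} is elementary. The later results depend on the work of Kashiwara \cite{K94}, Beck and Nakajima \cite{BN04}, and Feigin and Makedonskyi \cite{FM17}.

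The paper is arranged as follows. Section 2 introduces the Lie algebras and proves a density statement. Section 3 gives the presentation of $W(\lambda)$ just mentioned. Theorem \ref{main} is proved in Section 4, Theorems \ref{sum} and \ref{free} in Section 5, and Section 6 treats the local Weyl modules.

\section{The Lie algebras $\lie p$ and $\lie i$}

\subsection{} We work over $\bc$ and write $\bu(\lie a)$ for the enveloping algebra of a Lie algebra $\lie a$. Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite--dimensional simple Lie algebra and $\sigma$ a diagram automorphism of order $\kappa\ge1$. Fix a primitive $\kappa$--th root of unity $\xi$ and put $\sigma(x\otimes z^k)=\xi^{-k}\sigma(x)\otimes z^k$. Then $\lie L=\lie g[z,z^{-1}]^\sigma$ is the affine Lie algebra, without centre and derivation. Weights are taken for $\lie h^\sigma$, and degree means degree in $z$.

Let $I$ be a set of representatives for the $\sigma$--orbits of nodes. For $i\in I$, let $V(\omega_i)$ be the fundamental $\lie g$--module, $v_i$ its highest weight vector, and $v_i^*$ the functional which takes the coefficient of $v_i$. Let $\alpha_i$ be the simple roots of $\lie g^\sigma$, with Chevalley generators $e_i,h_i,f_i$. Define $r_i$ and $c_i$ by
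$$r_i=\begin{cases}\kappa,&\sigma(i)=i,\\ 1,&\sigma(i)\ne i,\end{cases}\qquad\qquad \omega_k(h_i)=c_i\delta_{ik}.$$
Thus $c_i=1$, except that $c_i=2$ when the orbit of $i$ consists of two adjacent nodes, in type $A_{2n}^{(2)}$. If $\sigma=1$ then $r_i=c_i=1$ for all $i$.

Let $\lie g_{\bar1}$ be the $\xi$--eigenspace of $\sigma$ in $\lie g$, and $\theta$ its highest weight. This is the highest root if $\sigma=1$, twice the highest short root of $\lie g^\sigma$ in type $A_{2n}^{(2)}$, and the highest short root otherwise. The affine simple root $\delta-\theta$ is labelled by $0$ (see \cite[Chapter 8]{Kac}).

\subsection{}\label{parab} Fix a proper subset $J$ of $I\cup\{0\}$. Let $\lie p\subset\lie L$ be the corresponding standard parabolic subalgebra, $\lie g_0$ its Levi factor, and $\lie p^\pm=\lie p\cap\lie n^\pm[z,z^{-1}]$. By \cite[Chapter 8]{Kac}, these $\lie p$ are up to isomorphism the algebras $\lie g[t]^\tau$ with $\tau$ an automorphism of finite order.

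Let $w_\circ$ be the longest element of the group generated by the $s_i$, $i\in J\setminus\{0\}$. If $0\in J$, set $\alpha_0=w_\circ\theta$. It is positive, since it has the same coefficient as $\theta$ at any $\alpha_i$ with $i\notin J$. Choose an $\lie{sl}_2$--triple $e_0,h_0,f_0$ in $\lie p$ with $f_0=y_0\otimes z$, where $y_0\in\lie g_{\bar1}$ has weight $-\alpha_0$. Then $e_0$ has degree $-1$. Put
$$m_i=\omega_i(h_0),\qquad n_i=m_i/r_i,\qquad i\in I.$$
Let $\lie n_0^+\subset\lie p^+$ be generated by the $e_i$, $i\in J$, and set
$$\lie k=(z\lie g[z])^\sigma,\qquad \lie i=w_\circ(\lie n^+)^\sigma\oplus\lie k,\qquad \lie i^+=\lie i\cap\lie p^+.$$
The algebra $\lie p$ is the direct sum of $(\lie n^+)^\sigma\oplus\lie k$, of $\lie h^\sigma$, and of the subalgebra generated by the negative affine simple root vectors indexed by $J$. Applying $w_\circ$ gives
\begin{equation}\label{decomp}\lie p=\lie i\oplus\lie h^\sigma\oplus\lie n_0^+,\qquad \lie p^+=\lie i^+\oplus\lie n_0^+.\end{equation}
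It also shows that $\lie i$ is the nilradical of an Iwahori subalgebra, and that the $f_i$, $i\in J$, are among its Chevalley generators. The essential point is that $\lie i\subset\lie g[z]$, although $e_0\notin\lie g[z]$.

\subsection{}\label{bds} Suppose that $\sigma=1$. Let $R^+$ be the set of positive roots, $x_\beta^\pm$ the root vectors, $h_\beta$ the coroots, $x_i^\pm=x_{\alpha_i}^\pm$, and $\mathbf a_i(\beta)$ the coefficient of $\alpha_i$ in $\beta$. We speak of the \emph{Borel--de Siebenthal case} when $J=\{0\}\cup I\setminus\{j\}$ and $a_j=\mathbf a_j(\theta)\ge2$. This is the setting of \cite{CKO}, under the isomorphism which sends a vector of weight $\alpha$ and degree $k$ to $t$--degree $\mathbf a_j(\alpha)+ka_j$. Our $m_i$ is $\mathbf a_i^\vee(\alpha_0)$ there.

In this case $\alpha_0$ is long, it is the lowest root with $\mathbf a_j=a_j$, and $\alpha_j(h_0)=1$. We write $\lambda_i$, $i\in J$, for the fundamental weights of $\lie g_0$, and put
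$$S=\{i\in I: m_i>0\},\qquad S'=\{i\in I: m_i>\delta_{ij}\}.$$
We have $m_j=1$ exactly when $(\lie g,j)$ is $(B_n,n)$, $(C_n,j)$ with $j<n$, $(F_4,4)$ or $(G_2,1)$, in Bourbaki's numbering. Then $h_0=\sum_{i\in S}h_i$, with $S$ equal to $\{n-1,n\}$, $\{j,\dots,n\}$, $\{2,3,4\}$ and $\{1,2\}$ respectively.

\begin{ex} For $(B_n,n)$ the algebra $\lie g_0$ has type $D_n$ and $\alpha_0=\alpha_{n-1}+2\alpha_n$. Moreover $\omega_n=\lambda_0$, $\omega_{n-1}=\lambda_0+\lambda_{n-1}$ and $\omega_i=\lambda_i$ for $i\le n-2$.\end{ex}

\subsection{}\label{chain} We return to arbitrary $\sigma$. Let $\beta$ be a positive weight in the Weyl group orbit of $\theta$, with coroot $h_\beta$, and choose $i\in I$ with $\beta(h_i)>0$. If $\beta$ is not a multiple of $\alpha_i$, let $\beta'=s_i\beta$, which is positive. Otherwise let $\beta'=0$ and $h_{\beta'}=0$.

\begin{lem} We have $\omega_k(h_\beta)=\omega_k(h_{\beta'})+r_i\delta_{ik}$ for all $k\in I$. In particular $n_k\in\bz_+$.\end{lem}

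\begin{proof} If $\beta'=0$ then $\beta=c_i\alpha_i$, $h_\beta=h_i/c_i$ and $r_i=1$. Otherwise $h_\beta-h_{\beta'}=\alpha_i(h_\beta)h_i$ and $c_i=1$, so we need $\alpha_i(h_\beta)=r_i$. If $\sigma=1$ this holds because $\beta$ is long. In type $A_{2n}^{(2)}$ we have $\beta=2\epsilon_i$ and $\alpha_i=\epsilon_i-\epsilon_{i+1}$. In the other types $\beta$ is short, and the long simple roots of $\lie g^\sigma$ correspond to the fixed nodes.\end{proof}

\subsection{}\label{dense} Let $y_\beta\in\lie g_{\bar1}$ be a non--zero vector of weight $-\beta$. Let $Z_\beta$ be the Zariski closure of
$$\{c\,e^{\ad x}y_\beta: c\in\bc,\ x\in(\lie n^+)^\sigma\},$$
and let $Z_0=\{0\}$. For $Y\in Z_\beta$ put $\pi_k^Y(z)=\langle v_k^*,e^{zY}v_k\rangle$. If $Y=c\,e^{\ad x}y_\beta$ this equals $\langle v_k^*,e^xe^{czy_\beta}v_k\rangle$, so it is a polynomial of degree at most $\omega_k(h_\beta)$. If $\sigma$ fixes $k$ then it acts on $V(\omega_k)$ fixing $v_k$, whence $\pi_k^Y(\xi z)=\pi_k^Y(z)$. Thus $(\pi_k^Y)_{k\in I}$ lies in the affine space
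$$\mathcal P_\beta=\{(\pi_k)_{k\in I}:\ \pi_k\in\bc[z^{r_k}],\ \ \pi_k(0)=1,\ \ \deg\pi_k\le\omega_k(h_\beta)\}.$$

\begin{prop} The map $Z_\beta\to\mathcal P_\beta$ has dense image.\end{prop}

\begin{proof} We use induction on the height of $\beta$, starting from $\beta=0$. If $\beta'\neq0$, the leading coefficient in $u$ of $e^{u\ad e_i}y_\beta$ is a multiple of $y_{\beta'}$. Hence $Z_{\beta'}\subset Z_\beta$. The closure of the image is therefore an irreducible variety containing $\mathcal P_{\beta'}$. By Lemma \ref{chain}, $\mathcal P_{\beta'}$ is the hyperplane of $\mathcal P_\beta$ on which the coefficient of $z^m$ in $\pi_i$ vanishes, where $m=\omega_i(h_\beta)$. So it suffices to find one point of the image outside this hyperplane.

The vector $y_\beta^mv_i$ is non--zero and has weight $s_\beta\omega_i$. This weight space is a line, being conjugate to $\bc v_i$. It therefore lies in the irreducible $\lie g^\sigma$--module generated by $v_i$. It follows that $v_i\in\bu((\lie n^+)^\sigma)y_\beta^mv_i$, and so $\langle v_i^*,e^xy_\beta^mv_i\rangle\ne0$ for some $x$.\end{proof}

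\section{Global Weyl modules}

\subsection{} Let $P_0^+$ be the set of weights $\lambda$ with $\lambda(h_i)\in\bz_+$ for $i\in J$. As in \cite{CFK10,CKO}, the global Weyl module $W(\lambda)$ is generated over $\lie p$ by a vector $w_\lambda$ subject to
$$\lie p^+w_\lambda=0,\qquad hw_\lambda=\lambda(h)w_\lambda\quad(h\in\lie h^\sigma),\qquad f_i^{\lambda(h_i)+1}w_\lambda=0\quad(i\in J).$$
It is $\lie g_0$--integrable, its weights are $\le\lambda$, and it is graded with $w_\lambda$ in degree $0$. The commutative algebra $\Lambda=\bu((z\lie h[z])^\sigma)$ acts on the right by $(uw_\lambda)H=uHw_\lambda$, and
$$\ba_\lambda=\Lambda/\operatorname{Ann}_\Lambda(w_\lambda)$$
is the ring of endomorphisms of $W(\lambda)$. We write $\Lambda_+$ for the augmentation ideal of $\Lambda$.

\subsection{}\label{iwahori} Let $M=\bu(\lie i)/\bu(\lie i)\lie i^+$, with generator $w$. It is an $(\lie i,\Lambda)$--bimodule, and $M\cong\bu(\lie p^-)\otimes\Lambda$ is free over $\Lambda$. Put $K_i=\bu(\lie i)f_i^{\lambda(h_i)+1}w$ for $i\in J$.

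\begin{lem} Each $K_i$ is a sub--bimodule of $M$, and $W(\lambda)\cong M/\sum_{i\in J}K_i$.\end{lem}

\begin{proof} By \eqref{decomp}, $M$ is the restriction to $\lie i$ of the $\lie p$--module $M(\lambda)$ defined by the first two relations of $W(\lambda)$. The weight vector $f_i^{\lambda(h_i)+1}w$ is killed by all $e_k$, $k\in J$. Since $\bu(\lie p)=\bu(\lie i)\bu(\lie h^\sigma\oplus\lie n_0^+)$, the $\lie p$--submodule it generates is $K_i$. This gives the isomorphism.

The quotient $M(\lambda)/K_i$ is integrable for $e_i,h_i,f_i$. For $H\in\Lambda$ the vector $wH$ has weight $\lambda$ and is killed by $e_i$. Hence $f_i^{\lambda(h_i)+1}wH\in K_i$.\end{proof}

\subsection{}\label{gauss} For $i\in I$ and $s\ge1$ there is a unique $H_{i,s}\in\lie h[z]^\sigma$ with $\omega_k(H_{i,s})=\delta_{ik}z^{r_is}$ for all $k\in I$. These elements form a basis of $(z\lie h[z])^\sigma$. If $\sigma=1$ then $H_{i,s}=h_i\otimes z^s$. Define
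$$P_i(u)=\sum_{s\ge0}P_{i,s}u^s=\exp\Big(-\sum_{s\ge1}H_{i,s}\frac{u^s}{s}\Big).$$
Then $P_{i,0}=1$, and $\Lambda$ is the polynomial ring in the $P_{i,s}$, $s\ge1$. The following is a form of Garland's identity \cite{G78}. Exponentials are taken in the completion by degree.

\begin{lem} Let $X\in\lie k$, and suppose that $\langle v_i^*,e^Xv_i\rangle=\prod_p(1-u_{i,p}z^{r_i})$ for all $i\in I$. Then the component of weight $\lambda$ in $e^Xw_\lambda$ is $\prod_{i,p}P_i(u_{i,p})w_\lambda$.\end{lem}

\begin{proof} By the Campbell--Hausdorff formula and induction on the degree, $e^X=e^{X_-}e^{X_0}e^{X_+}$. Here $X_-$, $X_0$, $X_+$ lie in the completions of the three parts of the triangular decomposition of $\lie k$. The component in question is $e^{X_0}w_\lambda$. In the same way $\langle v_i^*,e^Xv_i\rangle=e^{\omega_i(X_0)}$. Hence $X_0=-\sum_{i,p,s}H_{i,s}u_{i,p}^s/s$.\end{proof}

\section{The algebra $\ba_\lambda$ as a monomial algebra}

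\subsection{} We can now state the first of our results.

\begin{thm}\label{main} Let $\sigma$ and $J$ be arbitrary and let $\lambda\in P_0^+$. Then $\ba_\lambda$ is the quotient of $\Lambda$ by the ideal generated by the elements
\begin{equation}\label{rel1}P_{i,s},\qquad i\in J\setminus\{0\},\quad c_is>\lambda(h_i),\end{equation}
together with, if $0\in J$, the elements
\begin{equation}\label{rel2}\prod_{i\in I}\prod_{p=1}^{n_i}P_{i,s_{i,p}},\qquad s_{i,p}\in\bz_+,\quad\sum_{i,p}r_is_{i,p}>\lambda(h_0).\end{equation}
\end{thm}

In the Borel--de Siebenthal case, passing to the radical of this ideal gives \cite[Theorem 1]{CKO}.

\begin{ex} For $(B_n,D_n)$ the elements \eqref{rel2} are the $P_{n-1,r}P_{n,s}$ with $r+s>\lambda(h_0)$, as in \cite{CKO}. Now let $\lie g$ be of type $D_4$ and $j=2$, so that $m_2=2$. Then
$$\ba_{a\lambda_0}=\bc[P_{2,1},\dots,P_{2,a}]/(P_{2,r}P_{2,s}:r+s>a).$$
In particular $\ba_{\lambda_0}=\bc[P]/(P^2)$. So a finite--dimensional $\ba_\lambda$ need not have dimension one, although its quotient by the radical does.\end{ex}

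\subsection{}\label{conseq} We record some consequences before giving the proof. In this subsection we are in the Borel--de Siebenthal case. Let $P^+$ be the set of dominant integral weights of $\lie g$. For $\mu\in P^+$ let $\ba_\mu^{\lie g}=\bc[P_{i,s}:s\le\mu(h_i)]$, regarded as a quotient of $\Lambda$. For $\lambda\in P_0^+$ put
$$a=\lambda(h_0),\qquad\lambda'=\sum_{i\notin S}\lambda(h_i)\omega_i.$$
Theorem \ref{main} gives $\ba_\lambda=\ba_{\lambda-\lambda'}\otimes\ba^{\lie g}_{\lambda'}$.

\begin{cor} Let $\lambda\in P_0^+$.
\begin{enumerate}
\item[(i)] $\Jac(\ba_\lambda)=0$ if and only if $a=0$ or $m_j=1$.
\item[(ii)] $\ba_\lambda$ is a polynomial ring if and only if either $a=0$, or $m_j=1$ and $\lambda(h_i)=0$ for all $i\in S\setminus\{j\}$.
\item[(iii)] $\ba_\lambda$ is Cohen--Macaulay if and only if either $m_j=1$, or $a<m_i$ for $i=j$ and for all $i\in S\setminus\{j\}$ with $\lambda(h_i)>0$.
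\item[(iv)] With $y_j=1$, the Hilbert series are given by
$$\sum_{\lambda\in P_0^+}\mathbb H(\ba_\lambda;q)\prod_{i\in J}y_i^{\lambda(h_i)}=\prod_{i\in J}\frac1{1-y_i}\ \prod_{i\in I}\prod_{s\ge1}\frac1{1-q^sy_iy_0^{\min(s,m_i)}}.$$
\end{enumerate}\end{cor}

\begin{proof} If $a=0$ then $\ba_\lambda=\ba_{\lambda'}^{\lie g}$. If $a>0$ then $P_{j,a}$ is non--zero and is killed by all $P_{i,s}$ with $i\in S'$ and $s\ge1$. If $m_j=1$ the relations are squarefree. These remarks give (i) and (ii).

They also show that $\ba_{\lambda-\lambda'}$ has depth zero if $m_j\ge2$. It is then Cohen--Macaulay exactly when all $P_{i,s}$ with $i\in S$, $s\geq1$ are nilpotent, which is the condition in (iii).

Let $m_j=1$. For a non--zero monomial of $\ba_{\lambda-\lambda'}$ and $i\in S\setminus\{j\}$, let $k_i$ be the largest $s\geq0$ such that $P_{i,s}$ occurs, and let $|k|=\sum k_i$. The monomials with a given $k$ are the products of $\prod P_{i,k_i}$ with arbitrary monomials in the $P_{i,s}$, $s\le k_i$, and the $P_{j,s}$, $s\le a-|k|$. Ordering the $k$ by $|k|$, we get a filtration by ideals whose quotients are polynomial rings in $a$ variables. This proves (iii).

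Part (iv) counts the basis found in Section \ref{lower}.\end{proof}

\subsection{} We begin the proof of Theorem \ref{main} by showing that the relations hold. Let $k\in J\setminus\{0\}$. Choose a non--zero $E\in\lie k$ of weight $c_k\alpha_k$ and degree $r_k$, and put $X=e^{-\ad f_k}E$. Then
$$\langle v_i^*,e^Xv_i\rangle=\langle v_i^*,e^Ee^{f_k}v_i\rangle=1-\delta_{ik}uz^{r_k}$$
with $u\ne0$. This is a computation in $\lie{sl}_2$, or in $\lie{sl}_3$ if $c_k=2$. The component of weight $\lambda$ and degree $r_ks$ in $e^Xw_\lambda=e^{-f_k}e^Ee^{f_k}w_\lambda$ is a multiple of $E^sf_k^{c_ks}w_\lambda$. By Lemma \ref{gauss} it equals $u^sP_{k,s}w_\lambda$. Hence the elements \eqref{rel1} kill $w_\lambda$.

Let $0\in J$ and $N>\lambda(h_0)$. Apply $e^x$, $x\in(\lie n^+)^\sigma$, to the relation $f_0^Nw_\lambda=0$. We get $(Y\otimes z)^Nw_\lambda=0$ for all $Y\in Z_{\alpha_0}$. In other words, $e^{Y\otimes z}w_\lambda$ has no component of degree $N$. By Lemma \ref{gauss}, the component of degree $N$ in
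$$\prod_{i\in I}\prod_{p=1}^{n_i}P_i(u_{i,p})w_\lambda$$
vanishes whenever the tuple $\big(\prod_p(1-u_{i,p}z^{r_i})\big)_{i\in I}$ comes from $Z_{\alpha_0}$. By Proposition \ref{dense} it vanishes for all values of the $u_{i,p}$. The coefficient of $\prod u_{i,p}^{s_{i,p}}$ is the element \eqref{rel2} applied to $w_\lambda$.

\subsection{}\label{lower} Call a tuple of partitions $\bnu=(\nu^i)_{i\in I}$ \emph{admissible} if
\begin{equation}\label{adm}c_i\,\ell(\nu^i)\le\lambda(h_i)\quad(i\in J\setminus\{0\}),\qquad\sum_{i,k}\min(m_i,r_i\nu^i_k)\le\lambda(h_0)\quad(\text{if }0\in J).\end{equation}
Let $\bar\nu^i$ be the conjugate partition of $\nu^i$. Then $\ell(\nu^i)=\bar\nu^i_1$, and the sum in \eqref{adm} equals $\sum_ir_i(\bar\nu^i_1+\dots+\bar\nu^i_{n_i})$. So the monomials of $\Lambda$ which are not divisible by any of \eqref{rel1}, \eqref{rel2} are the $\prod_{i,p}P_{i,\bar\nu^i_p}$ with $\bnu$ admissible. We have shown that these span $\ba_\lambda$.

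Identify $\Lambda$ with the tensor product of copies of the ring of symmetric functions, one for each $i\in I$, by letting $H_{i,s}$ be a power sum. Let $m_\bnu$ be the product of the monomial symmetric functions $m_{\nu^i}$. It has the same degree as $\prod P_{i,\bar\nu^i_p}$. By comparing dimensions in each degree, the theorem will follow once the $m_\bnu$ with $\bnu$ admissible are shown to be linearly independent in $\ba_\lambda$.

For admissible $\bnu$ consider the $\lie g[z]$--module
$$T(\bnu)=\bigotimes_{i\in I}\bigotimes_{k=1}^{\ell(\nu^i)}\Big(V(\omega_i)\otimes\bc[z]/(z^{r_i\nu^i_k+1})\Big),$$
and let $v_\bnu$ be the tensor product of the vectors $v_i\otimes1$. We restrict $T(\bnu)$ to $\lie i$. Clearly $\lie i^+v_\bnu=0$, and $f_i^Nv_\bnu=0$ for $i\in J\setminus\{0\}$ and $N>c_i\ell(\nu^i)$. In the factor indexed by $(i,k)$ we have $f_0^N(v_i\otimes1)=y_0^Nv_i\otimes z^N$, which vanishes if $N>\min(m_i,r_i\nu^i_k)$. By \eqref{adm} and Lemma \ref{iwahori}, there is a map of $\lie i$--modules
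\begin{equation}\label{test}W(\lambda)\to T(\bnu),\qquad w_\lambda\mapsto v_\bnu.\end{equation}

Let $x_{i,k}$ denote multiplication by $z^{r_i}$ in the factor $(i,k)$. An element $H\in\Lambda$ acts on $v_\bnu$ as the corresponding symmetric polynomial in the $x_{i,k}$. The coefficient of $\prod x_{i,k}^{\nu^i_k}v_\bnu$ in $Hv_\bnu$ is therefore the coefficient of $m_\bnu$ in $H$. By \eqref{test} this coefficient is zero whenever $Hw_\lambda=0$. This proves the linear independence, and Theorem \ref{main}.\qed

\section{The global Weyl module as an $\ba_\lambda$--module}

\emph{For the rest of the paper we are in the Borel--de Siebenthal case}, and $a$, $\lambda'$ are as in Section \ref{conseq}. The $\ba_\lambda$--module $W(\lambda)$ is finitely generated \cite[\S4]{CKO}. The graded local Weyl module is $W_\loc(\lambda)=W(\lambda)/W(\lambda)\Lambda_+$.

\subsection{} Let $\bb$ be the canonical basis of $\bu(\lie i)$, specialized at $q=1$. For $i\in J$ the left ideal $\bu(\lie i)f_i^N$ is spanned by a subset of $\bb$ \cite[Chapter 14]{Lu}. Let $\varepsilon_i^*(g)$ be the largest $N$ for which it contains $g\in\bb$. Let $\bb^0$ be the set of elements of $\bb$ outside the left ideal generated by $\lie i^+$ and $z\lie h[z]$, and put
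$$\bb^0(\lambda)=\{g\in\bb^0:\varepsilon^*_i(g)\le\lambda(h_i)\text{ for all }i\in J\}.$$
For $T\subset I$ let $\Lambda_T=\bc[P_{i,s}:i\in T]$.

\begin{thm}\label{sum} For $\lambda\in P_0^+$ we have
$$W(\lambda)=\bigoplus_{g\in\bb^0(\lambda)}gw_\lambda\ba_\lambda,\qquad gw_\lambda\ba_\lambda\cong(\Lambda_S/\bj_g)\otimes\ba^{\lie g}_{\lambda'},$$
where the $\bj_g$ are proper graded ideals of $\Lambda_S$. In particular the $gw_\lambda$, $g\in\bb^0(\lambda)$, give a basis of $W_\loc(\lambda)$.\end{thm}

\begin{thm}\label{free} The $\ba_\lambda$--module $W(\lambda)$ is free if and only if $\ba_\lambda$ is a polynomial ring, that is, if and only if $\lambda$ satisfies the condition in Corollary \ref{conseq}(ii).\end{thm}

\begin{ex} For $(B_n,D_n)$, the module $W(\lambda)$ is free if and only if $\lambda(h_0)\lambda(h_{n-1})=0$.\end{ex}

\subsection{}\label{known} We collect the results that we quote. Let $d_i$ be the dimension of the local Weyl module of $\lie g[z]$ with highest weight $\omega_i$. For $\mu\in P^+$ put $d(\mu)=\prod_id_i^{\mu(h_i)}$. Let $\mathbb W(\mu)$ be the global Weyl module of $\lie g[z,z^{-1}]$, with generator $u_\mu$. Let $\br_\mu$ be obtained from $\ba_\mu^{\lie g}$ by inverting the $P_{i,\mu(h_i)}$.

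\begin{enumerate}
\item[(A)] The module $\mathbb W(\mu)$ is free of rank $d(\mu)$ over its endomorphism ring $\br_\mu$. It is the specialization at $q=1$ of Kashiwara's extremal weight module \cite{CP01,BN04,FL07,Na12}. So it has a global basis, which we transport by $w_\circ$.
\item[(B)] The map $g\mapsto gu_\mu$ sends the elements of $\bb$ either to zero or to distinct elements of this basis. This is the compatibility of the extremal weight module of weight $w_\circ\mu$ with the canonical basis, together with its based isomorphism to the module of weight $\mu$ \cite[\S8.2]{K94}.
\item[(C)] There are $d(\mu)$ vectors $G_c$ such that the global basis consists of the products $G_c\,s$, where $s$ runs over a basis of $\br_\mu$, namely the irreducible characters of $\prod_iGL_{\mu(h_i)}$ (\cite[Theorem 4.16]{BN04}; see also \cite{Nak15}). Thus $\mathbb W(\mu)=\bigoplus_cG_c\br_\mu$, and each summand is spanned by global basis elements.
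\end{enumerate}

For $\beta\in R^+$ let $\epsilon_\beta=0$ if $\mathbf a_j(\beta)=0$, and $\epsilon_\beta=1$ otherwise. Let $D(\mu)$ be the quotient of $M$ by the sub--bimodule generated by
\begin{equation}\label{Drel}(x^-_\beta\otimes z^{\epsilon_\beta})^{\mu(h_\beta)+1}w,\qquad\beta\in R^+.\end{equation}

\begin{enumerate}
\item[(D)] The quotient $D(\mu)/D(\mu)\Lambda_+$ has dimension $d(\mu)$. Up to the twist by $w_\circ$, it is a generalized Weyl module of \cite{FM17}.
\end{enumerate}

The freeness in the next lemma is due to Feigin, Makedonskyi and Orr \cite{FMO18}. We give the short deduction because we need the embedding too.

\begin{lem} The module $D(\mu)$ is free of rank $d(\mu)$ over $\ba_\mu^{\lie g}$, and $w\mapsto u_\mu$ embeds it in $\mathbb W(\mu)$.\end{lem}

\begin{proof} By Garland's identity, $P_{i,s}w=\pm(s!)^{-2}(x_i^+\otimes z^{1-\epsilon})^s(x_i^-\otimes z^\epsilon)^sw$, where $\epsilon=\epsilon_{\alpha_i}$. So $\Lambda$ acts on $D(\mu)$ through $\ba^{\lie g}_\mu$, and by (D) this graded module has $d(\mu)$ generators.

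Each fibre of $\mathbb W(\mu)$ over $\br_\mu$ is killed by $\lie g\otimes f\bc[z,z^{-1}]$ for some polynomial $f$ with $f(0)\ne0$. It is therefore generated by $u_\mu$ over $\lie k\subset\lie i$. Hence $D(\mu)\otimes\br_\mu\to\mathbb W(\mu)$ is onto. Both assertions now follow from (A).\end{proof}

\subsection{}\label{basis} We grade $\bu(\lie i)$ by height, giving the Chevalley generators height one. The map $M\to D(\mu)$ is bijective in heights up to $\min_i\mu(h_i)$. Letting $\mu$ grow and using (B), we see that the elements of $\bb$ with non--zero image in $M$ give a basis $\bb_M$ of $M$.

\begin{prop} We have $M=\bigoplus_{g\in\bb^0}gw\Lambda$. Each summand is free of rank one and is spanned by a subset of $\bb_M$.\end{prop}

\begin{proof} Join two elements of $\bb_M$ if one occurs in the expansion of the other multiplied by an element of $\Lambda$. The spans of the connected components give a decomposition of $M$ into graded $\Lambda$--submodules. These are free because $M$ is.

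Suppose that one of them contains two homogeneous elements $p_1,p_2$ which are linearly independent modulo $M\Lambda_+$. They lie in the span of a finite connected subset of $\bb_M$. Choose $\mu$ so that $M\to D(\mu)$ is bijective in all the heights involved. By (B) and (C), the image of this subset lies in a single summand $G_c\br_\mu$. So the images of $p_1,p_2$ are linearly dependent over $\ba^{\lie g}_\mu$. But they are independent modulo $D(\mu)\Lambda_+$, and $D(\mu)$ is free. This is a contradiction.

Each summand thus has rank one. It is generated by its element of $\bb_M$ of least height, and its other elements of $\bb_M$ lie in $M\Lambda_+$. Hence the generators are the $gw$ with $g\in\bb^0$.\end{proof}

\subsection{Proof of Theorem \ref{sum}}\label{levi} Each $K_i$ is a $\Lambda$--submodule spanned by a subset of $\bb_M$. By Proposition \ref{basis},
$$K_i=\bigoplus_{g\in\bb^0}gw\,\bj_{g,i}$$
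for graded ideals $\bj_{g,i}$ of $\Lambda$. The ideal $\bj_{g,i}$ is proper exactly when $\varepsilon_i^*(g)\le\lambda(h_i)$. Lemma \ref{iwahori} now gives the direct sum decomposition, with summands $\Lambda/\sum_i\bj_{g,i}$.

To find the form of the summands we pass to Levi subalgebras. For $T\subset I$ let $\lie g_T$ be generated by the $x_i^\pm$, $i\in T$. Let $\lie u_T$ be spanned by the root vectors of $\lie p^-$ which are not in $\lie g_T[z]$. Let $J_T=\{i\in J:f_i\in\lie g_T[z]\}$. Define $X_T$ as in Lemma \ref{iwahori}, using $\lie i\cap\lie g_T[z]$ and $J_T$ in place of $\lie i$ and $J$. The positive root vectors of $\lie i$ outside $\lie g_T[z]$ kill $\bu(\lie i\cap\lie g_T[z])w\Lambda$. So the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{induce}M\Big/\sum_{i\in J_T}K_i\ \cong\ \bu(\lie u_T)\otimes X_T\otimes_{\Lambda_T}\Lambda.\end{equation}

First take $T=\{k\}$ with $k\notin S$. Then $X_T$ is a global Weyl module for $\lie{sl}_2[z]$, and is free over $\bc[P_{k,s}:s\le\lambda(h_k)]$. By \eqref{induce}, $\bj_{g,k}$ is either $\Lambda$ or the ideal $(P_{k,s}:s>\lambda(h_k))$.

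Next take $T=S$. The algebra $\lie g_S$ is simple and contains $x^\pm_{\alpha_0}$, and $X_S$ is a global Weyl module for the pair $(\lie g_S,j)$. Let $\bj_g'=\sum_{i\in J_S}\bj_{g,i}$. Let $\bj_g\subset\Lambda_S$ be its image under the map which kills the variables $P_{k,s}$, $k\notin S$. Applying this map to \eqref{induce}, we get
\begin{equation}\label{summand}\bu(\lie u_S)\otimes X_S\cong\bigoplus_{g\in\bb^0}\Lambda_S/\bj_g.\end{equation}
Extending scalars again gives $\bigoplus\Lambda/\bj_g\Lambda\cong\bigoplus\Lambda/\bj'_g$ as graded modules. By the Krull--Schmidt--Azumaya theorem each $\bj_g'$ is extended from $\Lambda_S$, and so $\bj_g'=\bj_g\Lambda$. This completes the proof.\qed

\medskip
The argument shows that the relations indexed by $k\notin S$ only truncate the variables $P_{k,s}$ and discard whole summands. Hence the natural map
\begin{equation}\label{split}\bu(\lie u_S)\otimes X_S\otimes\ba^{\lie g}_{\lambda'}\to W(\lambda)\end{equation}
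is a split surjection of $\Lambda$--modules.

\subsection{}\label{vector} The obstruction to freeness is a single vector.

\begin{lem} Let $a>0$ and $v=(x_j^-\otimes z)^aw_\lambda$. Then
$$v\notin W(\lambda)\Lambda_+,\qquad (x_j^-\otimes z)v=0,\qquad vP_{i,1}=0\quad(i\in S').$$\end{lem}

\begin{proof} Let $\bnu$ be given by $\nu^j=(1^a)$ and $\nu^i=\emptyset$ for $i\ne j$. The image of $v$ under \eqref{test} is non--zero. No vector of weight $\lambda-a\alpha_j$ has degree less than $a$, so the first claim follows.

Let $\lie n_j$ be the sum of the positive root spaces other than that of $\alpha_j$. Considering weights, we see that $\lie n_j$ and $e_0$ kill $v$. Also $h_0v=0$, since $\alpha_j(h_0)=1$. Hence $f_0v=0$, and therefore
$$(Y\otimes z)v=0\quad\text{for all }Y\in\lie e:=\ad\bu(\lie n_j)\,y_0.$$
Since $\alpha_0-\alpha_j$ is a positive root different from $\alpha_j$, we have $x_j^-\in\lie e$. This gives the second claim.

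Let $\beta=s_j\alpha_0$, so that $h_\beta=h_0-h_j$. As $\alpha_0+\alpha_j$ is not a root, $[x_j^+,x_\beta^-]=0$. Thus $s_j\lie e=\ad\bu(\lie n^+)\,x_\beta^-$. This space contains $x_\gamma^-$ and $h_\gamma$ for every root $\gamma$ in the sequence $\beta,\beta',\beta'',\dots$ of Section \ref{chain}. Taking differences, we get $s_jh_i\in\lie e$ for $i\in S'$.

Put $v'=(x_j^-\otimes z)^{a-1}(x_j^-\otimes z^2)w_\lambda$. Applying $x_j^+$ to $(x_j^-\otimes z)^{a+1}w_\lambda=0$ gives $av'=v\,(h_j\otimes z)$. So for $h\in\lie h$,
$$(h\otimes z)v=v\,(h\otimes z)-a\alpha_j(h)v'=v\,(s_jh\otimes z).$$
The choice $h=s_jh_i$ gives the third claim.\end{proof}

\subsection{Proof of Theorem \ref{free}} Suppose that $\ba_\lambda$ is not a polynomial ring. Then $a>0$ and $P_{i,1}\ne0$ in $\ba_\lambda$ for some $i\in S'$. By Lemma \ref{vector}, $v$ belongs to a minimal homogeneous generating set of $W(\lambda)$ and has a non--zero annihilator. So $W(\lambda)$ is not free.

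For the converse, \eqref{split} reduces us to showing that $X_S$ is free over $\ba_{\lambda-\lambda'}$. This is clear if $a=0$, since that ring is then $\bc$. Replacing $\lie g$ by $\lie g_S$, we are left with the case $m_j=1$ and $\lambda=a\omega_j$, $a>0$.

We claim that $W(\lambda)=D(\lambda)$, which suffices by Lemma \ref{known}. The defining relations of $W(\lambda)$ are among those in \eqref{Drel}, and we check the others. If $\mathbf a_j(\beta)\in\{0,a_j\}$ they follow from $\lie g_0$--integrability. If $\mathbf a_j(\beta)=1$, then $\beta$ is short and is conjugate to $\alpha_j$ under the $s_i$, $i\ne j$. These reflections preserve $\bc w_\lambda$, so Lemma \ref{vector} applies.

There remains the root $\beta=2\alpha_1+\alpha_2=\omega_1$ of $G_2$. Here the vector \eqref{Drel} has weight $-(a+1)\beta$. This is conjugate under the Weyl group of $\lie g_0$ to $(a+1)(\alpha_1+\alpha_2)$, which is not $\le\lambda$.\qed

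\section{Local Weyl modules}

\subsection{}\label{factor} By Theorem \ref{main}, the maximal ideals $\bi$ of $\ba_\lambda$ correspond to the tuples of polynomials $\pi=(\pi_i)_{i\in I}$ with $\pi_i(0)=1$ such that
$$\lambda-\mu\in P_0^+,\qquad\text{where }\mu=\sum_i(\deg\pi_i)\,\omega_i.$$
The correspondence is given by $P_i(u)\equiv\pi_i(u)\bmod\bi$. Let $W(\lambda,\bi)=W(\lambda)/W(\lambda)\bi$. Let $W^{\lie g}(\pi)$ be the local Weyl module of $\lie g[z,z^{-1}]$ attached to $\pi$, which has dimension $d(\mu)$. The next statement is proved like the tensor product theorems of \cite{CP01,CFK10}.

\begin{prop} We have $W(\lambda,\bi)\cong W_\loc(\lambda-\mu)\otimes W^{\lie g}(\pi)$.\end{prop}

\begin{proof} By \cite[\S3.2]{CKO}, the finite--dimensional module $W(\lambda,\bi)$ is killed by $z^Nf\lie p$ for some $N$ and some polynomial $f$ with $f(0)\ne0$. We have
$$\lie p/z^Nf\lie p\cong\lie p/z^N\lie p\ \oplus\ \lie g\otimes\bc[z]/(f).$$
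So $W(\lambda,\bi)$ is a quotient of $V'\otimes V''$, where $V'$ and $V''$ are the highest weight modules generated by $w_\lambda$ under the two summands.

On the generator of $V'$, the series $P_i(u)$ acts by a polynomial whose logarithm is also a polynomial. Hence it acts by $1$. It follows that $V''$ is a quotient of $W^{\lie g}(\pi)$, and then that $V'$ is a quotient of $W_\loc(\lambda-\mu)$.

Conversely, the two factors in the statement are cyclic and are killed by comaximal ideals. Their tensor product is therefore cyclic, and its generator satisfies the relations of $W(\lambda,\bi)$.\end{proof}

\subsection{}\label{maxdim} Combining this with Theorem \ref{sum}, we obtain the following.

\begin{cor} Let $\lambda\in P_0^+$.
\begin{enumerate}
\item[(i)] $\dim W_\loc(\lambda)=d(\lambda')\dim W_\loc(\lambda-\lambda')$.
\item[(ii)] $\dim W(\lambda,\bi)\le\dim W_\loc(\lambda)$. Equality holds if $\pi_i=1$ for all $i\in S$, and only if $\pi_i=1$ for all $i\in S'$. For $m_j\ge2$ the two conditions coincide.
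\end{enumerate}\end{cor}

\begin{proof} The dimension of $W(\lambda,\bi)$ is the number of summands in Theorem \ref{sum} whose support contains $\bi$. This gives the inequality and the sufficient condition. Taking $\mu=\lambda'$ then gives (i).

Suppose that equality holds and that $a>0$, the case $a=0$ being trivial. Then all weight multiplicities agree, so $\lambda-a\alpha_j$ is a weight of $W(\lambda,\bi)$ by Lemma \ref{vector}. If $\eta-k\alpha_j$ is a weight of $W(\eta)$, then reflection in $\alpha_0$ shows that $k\le\eta(h_0)$. If $\mu-k\alpha_j$ is a weight of $W^{\lie g}(\pi)$, then $k\le\mu(h_j)$. Proposition \ref{factor} now gives
$$a\le a-\sum_im_i\mu(h_i)+\mu(h_j).$$
Hence $\mu(h_i)=0$ for $i\in S'$.\end{proof}

\subsection{} From now on $(\lie g,\lie g_0)$ is of type $(B_n,D_n)$, $n\ge2$. Let $V_k$ be the irreducible $\lie g_0$--module of highest weight $k\lambda_{n-1}$, regarded as a $\lie p$--module, and let $N_k=\dim V_k$. By \cite[\S\S6, 7]{CKO} and Weyl's formula, we have $W(k\lambda_{n-1})=V_k$ and
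$$d_n=2^n,\qquad d_i=\sum_{k=0}^i\binom{2n}k\quad(i<n),\qquad N_k=\prod_{1\le p<q\le n}\frac{k+2n-p-q}{2n-p-q}.$$

\begin{thm}\label{BD} Let $\lambda=a\lambda_0+b\lambda_{n-1}+\lambda'\in P_0^+$ and $m=\min(a,b)$. Then
$$\dim W_\loc(\lambda)=d(\lambda')\Big(d_n^{\,a-m}d_{n-1}^{\,m}N_{b-m}+\sum_{l=0}^{m-1}d_n^{\,a-l-1}d_{n-1}^{\,l}N_{b-l+1}\Big).$$
For every maximal ideal, $\dim W(\lambda,\bi)=d(\mu)\dim W_\loc(\lambda-\mu)$. This equals $\dim W_\loc(\lambda)$ if and only if $\pi_{n-1}=1$ and $\deg\pi_n\le\max(0,a-b+1)$.\end{thm}

\begin{ex} Let $n=3$. For $\lambda=\lambda_0+\lambda_2$ we recover the dimensions $22$ and $32$ found in \cite{CKO}. For $\lambda=\lambda_0+2\lambda_2$ the spectrum of $\ba_\lambda$ is again a union of two lines. The dimension is $80$ at a general point of one, $88$ at a general point of the other, and $108$ at the origin. So it is not constant on either component, in contrast with the behaviour suggested in the concluding remarks of \cite{CKO}.\end{ex}

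By Theorem \ref{sum} and Corollary \ref{maxdim} we may assume in the proof that $\lambda'=0$. The ring $\ba_\lambda$ is then reduced. Its spectrum has irreducible components $C_0,\dots,C_m$ of dimension $a$, where
$$C_l=\operatorname{Spec}\ba^{\lie g}_{\mu_l},\qquad\mu_l=l\omega_{n-1}+(a-l)\omega_n.$$
By Proposition \ref{factor}, the fibre of $W(\lambda)$ at a general point of $C_l$ has dimension
\begin{equation}\label{rank}N_{b-l}\,d(\mu_l)=N_{b-l}\,d_n^{\,a-l}d_{n-1}^{\,l}.\end{equation}

\subsection{}\label{B2} We first treat rank two.

\begin{prop} Let $n=2$. There is a filtration $W(\lambda)=W_0\supset\dots\supset W_{m+1}=0$ by $(\lie p,\Lambda)$--sub--bimodules, with
$$W_l/W_{l+1}\cong V_{b-l}\otimes D(\mu_l)$$
as $(\lie i,\Lambda)$--bimodules. In particular $W(\lambda)$ is a Cohen--Macaulay module of dimension $a$.\end{prop}

\begin{proof} Decompose $\lie p=\lie u^-\oplus\lie l[z]\oplus\lie u^+$ by the sign of the eigenvalue of $\ad h_0$. Here $\lie l=\lie{sl}_2\oplus\bc h_0$, with $\lie{sl}_2$ attached to $\alpha_1$. The algebras $\lie u^\pm$ act trivially on each $V_k=S^k\bc^2$.

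The space $Y=\bu(\lie l[z])w_\lambda$ is killed by $\lie u^+$ and by $f_0^{a+1}$. It is a quotient of $F_0\otimes\bu(h_0\otimes z\bc[z])$, where $F_0$ is the global Weyl module of $\lie{sl}_2[z]$ of weight $b$. By \cite{CP01}, $F_0$ is the space of symmetric tensors in $(\bc^2[z])^{\otimes b}$. Let $F_l\subset F_0$ consist of the tensors in every term of which at least $l$ factors are divisible by $z$. Then
$$F_l/F_{l+1}\cong S^{b-l}(\bc^2)\otimes S^l(z\bc^2[z]).$$
The second factor is the global Weyl module of weight $l$, and we call its generator $u_l$. Let $Y_l$ be the image of $F_l\otimes\bu(h_0\otimes z\bc[z])$ in $Y$, and put $W_l=\bu(\lie p)Y_l$.

Put $x=x_2^-\otimes z$ and $x'=x_1^+\otimes z$. Then $x'^{\,l}F_0\subset F_l$, since $(x_1^+)^2=0$ on $\bc^2$. Applied to constant tensors, $x'^{\,l}$ yields all of $S^{b-l}(\bc^2)\otimes u_l$ modulo $F_{l+1}$.

The elements $f_0,x,x'$ commute. The automorphism $\exp(u\ad x^+_{\alpha_1+\alpha_2})$ sends $f_0$ to $f_0+cux+c'u^2x'$ with $cc'\ne0$. Hence, if $q+l>a$,
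$$(f_0+cux+c'u^2x')^{q+l}\,Y=0.$$
The coefficient of $u^{q+2l}$ is a combination of the monomials $f_0^px^{q-2p}x'^{\,l+p}$, in which the term $p=0$ occurs. We conclude that
\begin{equation}\label{key}x^qx'^{\,l}Y\subset W_{l+1}\qquad\text{if }q+l>a.\end{equation}
Taking $q=0$ shows that $W_l=W_{l+1}$ for $l>a$. Since $W_{b+1}=0$, it follows that $W_{m+1}=0$.

Let $l\le m$. The module $V_{b-l}\otimes M(\mu_l)$ is induced from the $(\lie l[z]\oplus\lie u^+)$--module $V_{b-l}\otimes\bu(\lie l[z])w$. So $y\otimes w\mapsto y\otimes u_l$ extends to a surjection of bimodules
$$\psi:V_{b-l}\otimes M(\mu_l)\to W_l/W_{l+1}.$$
The set of $p\in M(\mu_l)$ with $\psi(V_{b-l}\otimes p)=0$ is a sub--bimodule. It contains $f_1^{l+1}w$ and $f_0^{a+1}w$, and by \eqref{key} it contains $x^{a-l+1}w$.

The last vector in \eqref{Drel} has weight $\mu_l-(a+l+1)(\alpha_1+\alpha_2)$. The negative of this weight is not $\le\mu_l$, and $-1$ lies in the Weyl group of $\lie g_0$. So this vector vanishes already in $W(\mu_l)$. Thus $\psi$ factors through $V_{b-l}\otimes D(\mu_l)$.

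This module is free over $\ba^{\lie g}_{\mu_l}$, of rank \eqref{rank}. At a general point of $C_l$ the other quotients of the filtration vanish, so $W_l/W_{l+1}$ has the same rank. Hence the surjection is an isomorphism.\end{proof}

\subsection{}\label{interval} Let $n$ be arbitrary again.

\begin{lem} The spectrum of each summand in Theorem \ref{sum} is a reduced union $C_{l_1}\cup C_{l_1+1}\cup\dots\cup C_{l_2}$ of consecutive components.\end{lem}

\begin{proof} The module $X_S$ is the one in Proposition \ref{B2}. By \eqref{summand}, the ring $\Lambda_S/\bj_g$ is Cohen--Macaulay of dimension $a$. Its associated primes are therefore minimal primes of the reduced ring $\ba_\lambda$, so it is the reduced ring of a union of components. By Hartshorne's theorem \cite{Ha62} this union is connected in codimension one. Since $\dim(C_l\cap C_{l'})=a-|l-l'|$, the components are consecutive.\end{proof}

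\subsection{}\label{base} We next settle the case $a=1$.

\begin{lem} For $b\ge1$ we have $\dim W_\loc(\lambda_0+b\lambda_{n-1})=d_{n-1}N_{b-1}+N_{b+1}$.\end{lem}

\begin{proof} Write $W=W(\lambda)$, $P=P_{n,1}$ and $P'=P_{n-1,1}$, so that $\ba_\lambda=\bc[P,P']/(PP')$. By Lemma \ref{interval} the summands of $W$ are copies of $\ba_\lambda$, $\bc[P']$ and $\bc[P]$. By \eqref{rank} there are $d_{n-1}N_{b-1}$ of the first two kinds together. The number of the third kind is $\dim E/WP$, where $E$ is the kernel of $P'$ on $W$.

Let $v=(x_n^-\otimes z)w_\lambda$ and $E'=\bu(\lie p)v$. Since $x_n^+v=-w_\lambda P$, Lemma \ref{vector} gives $WP\subset E'\subset E$ and $v\notin WP$. Modulo $WP$ the vector $v$ is killed by $\lie p^+$, and its weight is $(b+1)\lambda_{n-1}$. Hence $E'/WP\cong V_{b+1}$, and it remains to show that $E=E'$. As \eqref{split} is split, it suffices to do so for $n=2$.

For $n=2$, Proposition \ref{B2} shows that $W_1$ is free over $\bc[P']$ and that $WP'\subset W_1$. Multiplication by $P'$ induces a map of $\lie p$--modules
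$$W/(W_1+WP)\to W_1/W_1P',$$
whose kernel is isomorphic to $E/WP$. The source has dimension $4(b+1)$.

The image contains the class of $w_\lambda P'$. Up to a scalar this is $y\otimes w$, where $y$ is a highest weight vector of $V_{b-1}$. It generates a $\lie g_0$--module of dimension $2(b+1)$, on which $h_0$ has eigenvalues $\pm1$. The image also contains $y\otimes(x^-_{\alpha_1+\alpha_2}\otimes z)w$. This vector is non--zero, because its second factor is non--zero in $V(\omega_1)[z]$ and has the least possible degree for its weight. Its weight is $(b-1)\lambda_1$, so it contributes at least $b$ further dimensions. Therefore
$$\dim E/WP\le4(b+1)-(3b+2)=b+2=N_{b+1},$$
and $E=E'$.\end{proof}

\subsection{Proof of Theorem \ref{BD}} Attach to each summand its interval $[l_1,l_2]$ from Lemma \ref{interval}. The summand contributes to $W(\lambda,\bi)$ exactly when its interval meets $[\deg\pi_{n-1},\,a-\deg\pi_n]$. The number of intervals containing $l$ is given by \eqref{rank}.

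Let $l<m$ and put $k=b-l$. Apply Proposition \ref{factor} with $\mu=l\omega_{n-1}+(a-l-1)\omega_n$, and then Lemma \ref{base}. We find that the number of intervals meeting $\{l,l+1\}$ is
$$d_n^{\,a-l-1}d_{n-1}^{\,l}\,(d_{n-1}N_{k-1}+N_{k+1}).$$
Subtracting the number containing $l+1$, or the number containing $l$, we get
\begin{align}\#\{l_2=l\}&=d_n^{\,a-l-1}d_{n-1}^{\,l}\,N_{k+1},\label{right}\\
\#\{l_1=l+1\}&=d_n^{\,a-l-1}d_{n-1}^{\,l}\,(d_{n-1}N_{k-1}+N_{k+1}-d_nN_k).\label{left}\end{align}
The number of intervals with $l_2=m$ is given by \eqref{rank}. Summing over $l_2$ gives the formula for $\dim W_\loc(\lambda)$. The formula for $\dim W(\lambda,\bi)$ is Proposition \ref{factor}.

The last assertion is clear if $m=0$, so let $m>0$. By \eqref{right} the least value of $l_2$ is $0$. The expression \eqref{left} vanishes for $k=1$, since $d_{n-1}+N_2=2^{2n-1}=d_nN_1$.

For $k\ge2$ it is positive. Indeed, the bracket counts the summands of $W(\lambda_0+k\lambda_{n-1})$ which are supported on $C_1$ only. By Proposition \ref{factor}, the weight $\lambda_0+k\lambda_{n-1}-\alpha_{n-1}$ has multiplicity $2$ in the general fibre over $C_1$ and multiplicity $1$ in the general fibre over $C_0$. So there is such a summand.

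The largest value of $l_1$ is therefore $\min(a,b-1)$. All summands contribute to $W(\lambda,\bi)$ if and only if $\deg\pi_{n-1}=0$ and $a-\deg\pi_n\ge\min(a,b-1)$.\qed

\subsection{Concluding remarks} Theorem \ref{main} covers all parabolic subalgebras, with the standard triangular decomposition. Theorems \ref{sum} and \ref{free} are proved only in the Borel--de Siebenthal case. In that case Theorem \ref{sum} and Proposition \ref{factor} express the character of every local Weyl module as a count of canonical basis elements. We have turned this count into a closed formula for all weights only for $(B_n,D_n)$. For the pairs with $m_j=1$ in types $C_n$, $F_4$ and $G_2$, Corollary \ref{maxdim} shows that a local Weyl module of largest dimension has $\pi_i=1$ for $i\in S\setminus\{j\}$. We have not determined how large $\deg\pi_j$ can then be.

\end{document}
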